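\documentclass[12pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{amssymb}
\calclayout

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\M{\mathcal M}
\def\E{\mathcal E}
\def\lie#1{\mathfrak{#1}}
\def\inv{^{-1}}
\def\phi{\varphi}
\def\quot#1#2{#1/\!\!/#2}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wr}{\operatorname{Wr}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
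\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\title{Stability and linear maps preserving orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H\subset\GL(V)$ be a connected complex reductive group, let $Hv$ be an orbit spanning $V$ and let $G$ be the group of linear automorphisms preserving $Hv$. The vector $v$ determines a point in a product of Grassmannians. We show that $G$ is governed by the stability of this point for the anticanonical polarization. If the point is polystable, then $G$ is reductive. If it is semistable, then $G$ lies in the group of a polystable degeneration. If it is stable, then $G^0=H$, unless one simple factor of $H$ can be twisted into the others in an explicit way. For general vectors with reductive stabilizer, polystability is also necessary for $G$ to be reductive. For every closed orbit we construct a canonical $G$-stable flag. For an arbitrary orbit we obtain a Levi factor of $G^0$ from Onishchik's factorizations and the unipotent radical from linear equations.
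\end{abstract}

\maketitle

\section{Introduction}

Which invertible linear maps carry a conjugacy class of matrices onto itself? This question, studied by Watkins \cite{Wa}, is one of the \emph{linear preserver problems\/} surveyed in \cite{LP}. The standard approach, due to Dynkin \cite{Dy}, is to list the groups lying between the acting group and the general linear group; see \cite{Gu,GG} for later uses. It works well for irreducible modules. Following Ra\"is \cite{Ra}, Schwarz \cite{Sch12} asked for the linear maps preserving an arbitrary orbit of an arbitrary connected reductive group $H$. He treated tori, irreducible modules and the modules of $\SL_2$, and for simple $H$ he found the possible semisimple parts of the preserver. In a reducible module, however, the preserver need not be reductive, and in higher rank he determined its unipotent radical only in special cases. After \cite[Theorem 5.12]{Sch12} he points out that one would rather have a criterion which starts from the module and the vector. We give such a criterion for every $H$ and every module.

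We work over $\C$. Let $H\subset\GL(V)$ be connected and reductive, with commutator subgroup $H'$. For $v\in V$ set $G=G(v)=\{g\in\GL(V)\mid gHv=Hv\}$. This is an algebraic group \cite[Lemma 2.1]{Sch12}, and $v$ is called \emph{characteristic\/} if $G^0=H$. We say that $v$ is \emph{cyclic\/} if $Hv$ spans $V$ (the term in \cite{Sch12} is ``generic''). Let $V=\bigoplus_i m_iV_i$ be the isotypic decomposition, let $d_i=\dim V_i$ and write $v=(v_{ij})$ with $v_{ij}\in V_i$. Then $v$ is cyclic if and only if each $E_i:=\operatorname{span}_j v_{ij}$ has dimension $m_i$ \cite[Proposition 2.7]{Sch12}. In this case we have a point
$$
[v]:=(E_i)\in Y:=\prod_i\Gr(m_i,V_i).
$$
In the anticanonical embedding of $Y$ it is represented by
$$
p(v):=\bigotimes_i\,(v_{i1}\wedge\dots\wedge v_{im_i})^{\otimes d_i}.
$$
We call $v$ \emph{semistable\/} if $0\notin\overline{H'p(v)}$, \emph{polystable\/} if $p(v)\neq0$ and $H'p(v)$ is closed, and \emph{stable\/} if in addition $p(v)$ has finite stabilizer in $H'$. These words always refer to $p(v)$, and not to the orbit of $v$ in $V$.

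Our main result is Theorem \ref{thm:main}. \emph{If $v$ is polystable, then $G$ is reductive. If $v$ is semistable, then $G(v)\subset G(v_0)$ for a polystable degeneration $v_0$. If $v$ is stable, then $v$ is characteristic if and only if it admits no twist.} Twists are defined in \ref{def:elementary}. They require an embedding of one simple ideal of $\lie h$ into another, so there are none when $H$ is simple. Stability can be tested by the Hilbert--Mumford inequalities. The theorem fails for other polarizations of $Y$, even when $Hv$ is closed (Example \ref{ex:polarization}).

In \S2 we reformulate the stability conditions. In \S3 we replace an orbit by its moments and prove a Matsushima theorem for stabilizers of orbits. This is the key step, and it uses no classification. In \S4 we list the minimal reductive enlargements of $H$ inside $G$, and in \S5 we prove the main theorem. In \S6 we show that its hypotheses are also necessary for general vectors with reductive, respectively finite, stabilizer. In \S7 we extend the semistable case to all closed orbits by means of a canonical flag. In \S8 we describe $G^0$ for every cyclic vector. Off the semistable locus $\dim G$ is unbounded for fixed $H$, and our description of the unipotent radical there is by linear equations rather than by a list. In \S9 we specialize to $\SL_2$.

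Several ideas come from elsewhere. Kempf \cite{Ke} deduced the stability of homogeneous projective varieties from their symmetry, and Friese and Ladisch \cite{FL} used second moments to study symmetries of orbits of finite groups. Section 4 is a consequence of the work of Onishchik \cite{On62,On69}. For compact groups acting simply transitively, see Ochiai and Takahashi \cite{OT} and Ozeki \cite{Oz}. Proposition \ref{prop:general} is modeled on the stability theorems of Popov \cite{Po} and Schofield \cite{Scho}. The flag of \S7 is a variant of Kempf's optimal flag \cite{Ke}, with the norm replaced by an exponential functional as in the theory of K\"ahler--Ricci solitons \cite{DS,LSW}.

\section{Elementary remarks}

Let $Z:=\GL(V)^H=\prod_i\GL_{m_i}$. It contains the center of $H$, so $HZ=H'Z$. We write $\det$ for the determinant on $V$. Then $p(zv)=\det(z)p(v)$ for $z\in Z$.

\begin{lemma}\label{lem:isotropy}
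Let $v$ be cyclic. Then $G\cap Z\simeq H_{[v]}/H_v$. The group $(HZ)_v$ is reductive if and only if $H_v$ and $G\cap Z$ are reductive. Moreover, the following are equivalent.
\begin{enumerate}
\item $(HZ)_v$ is finite.
\item $H_v$ is finite and $(G\cap Z)^0\subset H$.
\item $H'_{[v]}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $Z$ acts simply transitively on the cyclic vectors over a given point of $Y$. Hence $(H\times Z)_v\simeq H_{[v]}$ and $(H'\times Z)_v\simeq H'_{[v]}$. Projection to $Z$ maps $(H\times Z)_v$ onto $G\cap Z$ with kernel $H_v$. Multiplication maps $(H\times Z)_v$ and $(H'\times Z)_v$ onto $(HZ)_v$, with kernels isomorphic to the centers of $H$ and $H'$. All the assertions follow.
\end{proof}

For $k\geq1$ let $\tilde V_k=V\oplus\C$, where $g\in\GL(V)$ acts by $g(x,t)=(gx,\det(g)^{-k}t)$.

\begin{lemma}\label{lem:tilde}
Let $\tilde v=(v,c)\in\tilde V_k$ where $c\neq0$.
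\begin{enumerate}
\item $v$ is semistable if and only if $\overline{HZ\tilde v}$ does not meet $V\times\{0\}$.
\item $v$ is polystable if and only if $HZ\tilde v$ is closed.
\item If $v$ is semistable, then $\det$ has finite image on $(HZ)_v$.
\item $v$ is stable if and only if it is polystable and $(HZ)_v$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q(x,t)=t\,p(x)^{\otimes k}$. By the first fundamental theorem for the groups $\SL_{m_i}$, the coordinates of $q$ generate $\C[\tilde V_k]^Z$. So $q$ is the categorical quotient by $Z$ onto its closed image. It is $H'$-equivariant, and its nonzero fibers are $Z$-orbits. Hence $q(\overline{HZ\tilde v})=\overline{H'q(\tilde v)}$, and $HZ\tilde v=q\inv(H'q(\tilde v))$ if $p(v)\neq0$. Now $q$ vanishes on $V\times\{0\}$, and a closed $Z$-stable set meeting $q\inv(0)$ contains the origin. Since $x\mapsto x^{\otimes k}$ is a finite map, we get (1) and (2).

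If $(h,z)\in(H'\times Z)_v$, then $hp(v)=\det(z)\inv p(v)$. For semistable $v$ only finitely many such scalars occur. This gives (3) and shows that $H'_{p(v)}$ has finite index in $H'_{[v]}$. Now (4) follows from Lemma \ref{lem:isotropy}.
\end{proof}

\begin{lemma}\label{lem:torus}
Let $X$ be a homogeneous space of a connected reductive group $A$. Every algebraic action of $(\C,+)$ on $X$ preserves each orbit of the commutator subgroup $A'$.
\end{lemma}

\begin{proof}
The quotient of $X$ by $A'$ is a torus, and a morphism from $\C$ to a torus is constant.
\end{proof}

\subsection{}\label{subs:HM}
Let $v$ be cyclic. For a one-parameter subgroup $\lambda$ of $H'$, let $\mu_i(\lambda)$ be the least weight of $\lambda$ occurring in $v_{i1}\wedge\dots\wedge v_{im_i}$. By the Hilbert--Mumford criterion, $v$ is stable if and only if
$$
\sum_i d_i\,\mu_i(\lambda)<0\qquad\text{for all nontrivial }\lambda,
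$$
and it is semistable if and only if the weak inequalities hold.

\begin{example}\label{ex:first}
(1) If $H$ is a torus, then every cyclic vector is stable.

(2) Let $H$ be the complexification of a compact group $K$, let $V=W\otimes_\R\C$ for a real $K$-module $W$, and let $v\in W$ be cyclic. Give $V$ the hermitian metric dual to the positive definite tensor $\int_Kkv\otimes kv\,dk$. Then $\langle Av,v\rangle=\tr A$ for $A\in\Lie Z$, and both sides vanish for $A\in\lie h$. By the Kempf--Ness theorem \cite{KN} the $HZ$-orbit of $(v,1)\in\tilde V_1$ is closed. So $v$ is polystable.
\end{example}

\section{Moments of orbits}

Reductive groups other than $H$ need not be connected in this section. We use Matsushima's theorem, that a homogeneous space of a reductive group is affine if and only if the stabilizer is reductive. We also use the following facts about a reductive group $\Gamma$, an affine $\Gamma$-variety $X$ and a point $x\in X$.
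\begin{itemize}
\item[(HM)] If $\overline{\Gamma x}$ meets a closed $\Gamma$-stable set, then this set contains $\lim_{t\to0}\lambda(t)x$ for some one-parameter subgroup $\lambda$ of $\Gamma$ \cite[Theorem 1.4]{Ke}.
\item[(L1)] If $\Gamma x$ is the only closed orbit, then there is an equivariant retraction $X\to\Gamma x$. If moreover $X$ is smooth and $x$ is fixed, then $X$ is isomorphic to a $\Gamma$-module \cite[III.1]{Lu73}.
\item[(L2)] If $x$ is fixed by a reductive subgroup with centralizer $C$, then $\Gamma x$ is closed if and only if $Cx$ is closed \cite[3.1]{Lu75}.
\end{itemize}

Let $W$ be an $H$-module, with quotient $\pi\colon W\to\quot WH$ and Reynolds operator $\mathcal R\colon\C[W]\to\C[W]^H$. The \emph{moment functional\/} of $w\in W$ is
$$
I_w(f):=(\mathcal Rf)(w),\qquad f\in\C[W].
$$
It is integration over the orbit of $w$ under a maximal compact subgroup of $H$, and it depends only on $\pi(w)$. The group $\GL(W)$ acts on functionals by $(gI)(f)=I(f\circ g)$. We first show that $I_w$ is fixed by every linear map preserving $Hw$.

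\begin{lemma}\label{lem:div}
Let $X=H/S$ be affine, and let $I$ be the unique $H$-invariant linear form on $\C[X]$ with $I(1)=1$. Then $I$ is invariant under every algebraic action of $(\C,+)$ on $X$.
\end{lemma}

\begin{proof}
Since $S$ is reductive, $\lie h/\Lie S$ carries a nondegenerate $S$-invariant quadratic form. So the square of the canonical bundle of $X$ has a nowhere vanishing $H$-invariant section $\omega$. For a vector field $D$, define $\dv D$ by the Lie derivative formula $\mathcal L_D\omega=2(\dv D)\omega$. Then $\dv(fD)=Df+f\dv D$. As $X$ is affine, every vector field has the form $\sum f_j\xi_j$ with $f_j\in\C[X]$ and $\xi_j\in\lie h$. Its divergence is $\sum\xi_jf_j$, so $I$ vanishes on all divergences.

Let $D$ generate an action $\phi_t$ of $(\C,+)$. The function $\phi_t^*\omega/\omega$ is a unit on $\C\times X$, hence independent of $t$. Thus $\dv D=0$, and $I(Df)=I(\dv(fD))=0$ for all $f$.
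\end{proof}

The next proof extends an argument of \cite[Theorem 3.11]{Sch12}.

\begin{lemma}\label{lem:closedorbit}
If $g\in\GL(W)$ preserves $X=Hw$, then it preserves the closed $H$-orbit $X_0=Hx_0$ in $\overline X$.
\end{lemma}

\begin{proof}
Let $\hat G$ be the stabilizer of $X$ in $\GL(W)$, and let $X_1$ be a closed $\hat G$-orbit in $\overline X$. It contains $X_0$, and we show that $X_1=X_0$.

Let $S=H_{x_0}$. By (L1) we have $\overline X=H\times^SF$ and $X_1=H\times^SF_1$, where $F_1\subset F$ is closed and smooth and has $\{x_0\}$ as its only closed $S$-orbit. By (L1) again, $F_1$ is isomorphic to an $S$-module. As $S$ is reductive, the identity of $F_1$ therefore extends to an $S$-equivariant morphism $F\to F_1$. We obtain an $H$-equivariant retraction $r\colon\overline X\to X_1$.

For $x\in\overline X$ define $\psi_x\colon\hat G\to X_1$ by $\psi_x(g)=r(gx)$. These holomorphic maps depend continuously on $x$ in the classical topology, and $\psi_{x_0}$ is a submersion taking the value $x_0$. So $\psi_x$ takes the value $x_0$ for all $x$ near $x_0$, in particular for some $x\in X$. Thus the $H$-orbit $r(X)$ contains $x_0$. It is dense in $X_1$, so $X_1=X_0$.
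\end{proof}

\begin{proposition}\label{prop:moments}
Let $w\in W$ and $g\in\GL(W)$.
\begin{enumerate}
\item The ideal of the closed orbit in $\overline{Hw}$ is $\{f\mid I_w(ff')=0\text{ for all }f'\in\C[W]\}$.
\item If $gHw=Hw$, then $gI_w=I_w$. The converse holds if $Hw$ is closed.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:closedorbit} we may assume that $X=Hw$ is closed. Then $I_w$ is induced by the form $I$ on $\C[X]$. The radical of $(f,f')\mapsto I(ff')$ is a proper $H$-stable ideal of $\C[X]$, hence zero. This gives (1) and the converse in (2).

The stabilizer of $X$ in $\GL(W)$ is the semidirect product of its unipotent radical and a reductive group $L$ containing the image of $H$. The Reynolds operator of $L$ on $\C[X]$ is an $H$-invariant form sending $1$ to $1$. So it equals $I$, and $L$ fixes $I$. The unipotent radical fixes $I$ by Lemma \ref{lem:div}.
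\end{proof}

\subsection{}\label{subs:m}
Fix $k$ such that $\C[W]^H$ is generated in degrees at most $k$. Let $\M$ be the dual of the space of polynomials of degree at most $k$, and let $m(w)\in\M$ be the restriction of $I_w$. The coordinates of $m\colon W\to\M^H$ span the invariants of degree at most $k$. Hence $m$ induces a closed embedding of $\quot WH$ into $\M^H$. It is equivariant for the centralizer of $H$ in $\GL(W)$.

\begin{theorem}\label{thm:matsushima}
Let $\Gamma$ be a reductive group containing $H$, let $C$ be the centralizer of $H$ in $\Gamma$ and let $W$ be a $\Gamma$-module. For $w\in W$ let $\Gamma(w)$ be the stabilizer of $I_w$ in $\Gamma$.
\begin{enumerate}
\item If $HCw$ is closed, then $Hw$ is closed and $\Gamma(w)=\{g\in\Gamma\mid gHw=Hw\}$ is reductive.
\item For any $w$ there is a point $w_0$ on the closed $HC$-orbit in $\overline{HCw}$ such that $\Gamma(w)\subset\Gamma(w_0)$.
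\end{enumerate}
\end{theorem}

\begin{proof}
Let $HCw_1$ be the closed orbit in $\overline{HCw}$. The $H$-orbits in it all have the same dimension, so they are closed. By noetherianity we may take $k$ in \ref{subs:m} so large that $\Gamma(w_1)$ is the stabilizer of $m(w_1)$. The set $C\pi(w_1)=\pi(HCw_1)$ is closed in $\quot WH$, hence $Cm(w_1)$ is closed in $\M$. Since $H$ fixes $m(w_1)$, (L2) shows that $\Gamma m(w_1)$ is closed. So $\Gamma(w_1)$ is reductive. Together with Proposition \ref{prop:moments} this proves (1).

We have $m(w_1)\in\overline{Cm(w)}$. So (L1) gives a $\Gamma$-equivariant retraction $r\colon\overline{\Gamma m(w)}\to\Gamma m(w_1)$. The point $x=r(m(w))$ is fixed by $H$ and has a closed $\Gamma$-orbit, so $Cx$ is closed by (L2). Therefore
$$
m(w_1)=r(m(w_1))\in\overline{Cx}=Cx.
$$
Thus $x=m(w_0)$ for some $w_0\in Cw_1$, and $\Gamma(w)\subset\Gamma_{m(w)}\subset\Gamma_x=\Gamma(w_0)$.
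\end{proof}

\section{Reductive enlargements}

We recall the results of Onishchik \cite{On62,On69} in the form given in \cite[Theorems 4.1, 4.3, 4.5]{Sch12}. Let $A$ and $B$ be connected algebraic subgroups of a connected semisimple group $P$. For a reductive Lie algebra $\lie a$, let $\lie a_s$ be the sum of its simple ideals of rank at least two.
\begin{itemize}
\item[(O1)] If $P=AB$, then the same holds for Levi subgroups of $A$ and $B$. If $A$ and $B$ are reductive, then $P=AB$ if and only if $\lie p=\lie a+\lie b$.
\item[(O2)] If $A$ and $B$ are reductive and $\lie p=\lie a+\lie b$, then $\lie p_s=\lie a_s+\lie b_s$.
\item[(O3)] Suppose that $P=AB$, where $P$ is simple and $A$ and $B$ are proper and semisimple. We then call $(\lie p,\lie a,\lie b)$ an \emph{Onishchik triple}. Up to the order of $A$ and $B$ the types are, with $n\geq2$,
\begin{gather*}
(\mathsf A_{2n-1},\mathsf C_n,\mathsf A_{2n-2}),\quad(\mathsf D_{n+1},\mathsf B_n,\mathsf A_n),\quad(\mathsf D_{2n},\mathsf B_{2n-1},\mathsf C_n\text{ or }\mathsf C_n\times\mathsf A_1),\\
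(\mathsf B_3,\mathsf G_2,\mathsf B_2\text{ or }\mathsf D_3),\quad(\mathsf D_4,\mathsf B_3,\mathsf B_3),\quad(\mathsf D_8,\mathsf B_7,\mathsf B_4).
\end{gather*}
The embeddings are given in \cite[Table 1]{Sch12}. In each case $\lie a_s$ and $\lie b_s$ are simple and $\lie a\cap\lie b\neq0$.
\end{itemize}
Since $P$ is generated by copies of $(\C,+)$, Lemma \ref{lem:torus} allows us to replace the Levi subgroups in (O1) by their commutator subgroups.

\begin{definition}\label{def:elementary}
Let $H_1\subset\GL(V)$ be a connected reductive group properly containing $H$. It is an \emph{elementary enlargement of $H$ at $v$ of type\/} (0) if $H_1=HT$, where $T\subset Z$ is a one-dimensional torus with $Tv\subset Hv$.

For the other types we require that $\lie h_1=\lie n\oplus\lie p$ be a direct sum of ideals of connected normal subgroups $N$ and $P$, with $P$ semisimple, and that $\lie h=\lie n\oplus\lie q$ with $0\neq\lie q\subset\lie p$. We also require a semisimple subalgebra $\lie k\subset\lie p$ and a homomorphism $\rho\colon\lie k\to\lie n$ such that
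$$
(\xi+\rho(\xi))v=0\qquad\text{for all }\xi\in\lie k.
$$
The types are as follows.
\begin{enumerate}
\item $\lie p$ is simple and $\lie k=\lie p$.
\item $(\lie p,[\lie q,\lie q],\lie k)$ is an Onishchik triple.
\item $\lie q$ is simple and diagonal in $\lie p\simeq\lie q\oplus\lie q$, and $\lie k=\lie k_1\oplus\lie k_2$ where $(\lie q,\lie k_1,\lie k_2)$ is an Onishchik triple.
\item $\lie q$ is simple and diagonal in $\lie p\simeq\lie q\oplus\lie q$, and $\lie k=0\oplus\lie q$.
\end{enumerate}
An enlargement of type (4) is called a \emph{twist}.
\end{definition}

\begin{remark}\label{rem:twist}
In types (1)--(3) the nonzero algebra $\lie q\cap\lie k$ embeds in $\lie h_v$. So these types do not occur if $H_v$ is finite. For a twist at a cyclic vector we have $\rho\neq0$, since otherwise the ideal $\lie k$ of $\lie h_1$ would annihilate $Hv$. So a twist requires an embedding of one simple ideal of $\lie h$ into another.
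\end{remark}

\begin{proposition}\label{prop:elementary}
Every elementary enlargement of $H$ at $v$ lies in $G$. Every connected reductive subgroup of $G$ properly containing $H$ contains an elementary enlargement.
\end{proposition}

\begin{proof}
The first assertion is clear for type (0). For the other types, let $Q$, $K$ and $R$ be the connected groups corresponding to $\lie q$, $\lie k$ and the graph of $\rho$. Then $\lie p=\lie q+\lie k$, so $P=QK$ and $H_1=QNK=QNR=HR$. As $R$ fixes $v$, we get $H_1v=Hv$.

For the second assertion, let $H_1\subset G$ be minimal among the connected reductive groups properly containing $H$. If its connected center is not in $H$, we have type (0). Otherwise let $N$ be the largest connected normal subgroup of $H_1$ contained in $H$, let $P$ be the product of the remaining simple factors, and let $Q=(H\cap P)^0$. Then $\lie h=\lie n\oplus\lie q$. The group $Q$ is maximal among the proper connected reductive subgroups of $P$, hence nontrivial, and $\lie q$ contains no nonzero ideal of $\lie p$.

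Let $B\subset P$ be the connected subgroup whose Lie algebra is the projection of $(\lie h_1)_v$. From $H_1=H(H_1)_v$ and connectedness we get $P=QB$. Hence $P=Q'K$, where $K$ is the commutator subgroup of a Levi subgroup of $B$. By Levi's theorem $\lie k$ lifts to $(\lie h_1)_v$, which gives $\rho$. If $\lie p$ is simple, we have type (1) or (2).

Otherwise write $\lie p=\lie a\oplus\lie b$ with nonzero ideals, $\lie a$ being simple. By maximality $\lie q+\lie a=\lie q+\lie b=\lie p$. So $\lie q\cap\lie a$ and $\lie q\cap\lie b$ are ideals of $\lie p$ and hence vanish. Thus $\lie q$ is simple and diagonal in $\lie p\simeq\lie q\oplus\lie q$. Let $\lie k_1$ and $\lie k_2$ be the projections of $\lie k$. Then $\lie q=\lie k_1+\lie k_2$.

Suppose that one projection, say $\lie k_2$, equals $\lie q$. Then $\lie k$ has an ideal $\{(\sigma(\xi),\xi)\mid\xi\in\lie q\}$, where $\sigma$ is zero or an automorphism. In the second case this ideal has zero centralizer, so it equals $\lie k$. It meets the diagonal nontrivially, because $\sigma$ has a nonzero fixed vector \cite{Ja}. This contradicts $\lie p=\lie q+\lie k$. So $\sigma=0$, and replacing $\lie k$ by the ideal we have type (4).

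Finally, suppose that both projections are proper. Then $\lie q$ has rank at least two, and by (O2) we may replace $\lie k$ by $\lie k_s$. Now $\lie k_1$ and $\lie k_2$ are simple by (O3). Since $\dim\lie k\geq\dim\lie q>\dim\lie k_1$, the algebra $\lie k$ is not the graph of an isomorphism. So $\lie k=\lie k_1\oplus\lie k_2$, and we have type (3).
\end{proof}

\section{The case $v$ is semistable}

\begin{theorem}\label{thm:main}
Let $H\subset\GL(V)$ be connected and reductive, and let $v\in V$.
\begin{enumerate}
\item If $v$ is polystable, then $G$ is reductive.
\item If $v$ is semistable, then $G(v)\subset G(v_0)$ for a polystable $v_0$ with $[v_0]\in\overline{H[v]}$.
\item If $v$ is stable, then $v$ is characteristic if and only if $H$ has no twist at $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v$ be semistable. We claim that $\det$ has finite image on $G_v$. Let $T$ be the connected center of a Levi factor of $G^0$ containing $H$. Then $T\subset Z$, and every $g\in G^0$ has the form $tu$ where $t\in T$ and $u$ is a product of unipotent elements of $G^0$. By Lemma \ref{lem:torus} we have $uv=hv$ for some $h\in H'$. If $g$ fixes $v$, then $th\in(HZ)_v$ and $\det g=\det(th)$. The claim now follows from Lemma \ref{lem:tilde}(3).

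Choose $k\geq1$ such that $\det^k$ is trivial on $G_v$, and let $\tilde v=(v,1)\in\tilde V_k$. Then $G\tilde v=HG_v\tilde v=H\tilde v$. So $G$ is exactly the stabilizer of $H\tilde v$ in $\GL(V)$. We apply Theorem \ref{thm:matsushima} with $\Gamma=\GL(V)$, $C=Z$ and $W=\tilde V_k$. If $v$ is polystable, then $HZ\tilde v$ is closed and we get (1).

In general, Proposition \ref{prop:moments} and Theorem \ref{thm:matsushima} give $G\subset\Gamma(\tilde v)\subset\Gamma(w_0)$, where $w_0=(v_0,c)$ lies on the closed orbit in $\overline{HZ\tilde v}$. By Lemma \ref{lem:tilde} we have $c\neq0$ and $v_0$ is polystable. Also $[v_0]\in\overline{H[v]}$, since $v_0\in\overline{HZv}$. The group $\Gamma(w_0)$ preserves $Hw_0$, hence $Hv_0$. This proves (2).

Let $v$ be stable. Then $G^0$ is reductive, so by Proposition \ref{prop:elementary} it differs from $H$ if and only if $H$ has an elementary enlargement at $v$. By Lemmas \ref{lem:isotropy} and \ref{lem:tilde}, the group $H_v$ is finite and $(G\cap Z)^0\subset H$. This excludes types (0)--(3), and we have (3).
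\end{proof}

By Example \ref{ex:first}, the theorem contains the facts that cyclic vectors of tori are characteristic and that real orbits have reductive preservers \cite[Theorem 3.9, Corollary 2.3]{Sch12}. For simple groups it determines all of $G$ on the stable locus.

\begin{corollary}\label{cor:simple}
Suppose that $H'$ is simple and that $v$ is stable. Then $G^0=H$ and $G=HG_v$. The group $G_v$ is isomorphic to the group of automorphisms of $H$ preserving the space of functions $\E=\{h\mapsto\ell(hv)\mid\ell\in V^*\}$.
\end{corollary}

\begin{proof}
There are no twists by Remark \ref{rem:twist}, so $G^0=H$. An element $g\in G_v$ thus induces an automorphism $\sigma$ of $H$ with $ghv=\sigma(h)v$. So $\sigma$ determines $g$ and preserves $\E$. Conversely, if $\sigma$ preserves $\E\simeq V^*$, then the transpose of $f\mapsto f\circ\sigma$ sends $hv$ to $\sigma(h)v$.
\end{proof}

\begin{corollary}\label{cor:bound}
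Let $v$ be semistable and let $n=\dim H$.
\begin{enumerate}
\item We have $\dim G\leq n(n+1)/2$.
\item If $V^H=0$ and $H$ is simple of type $\mathsf A_1$, $\mathsf F_4$, $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$, then $G^0=H(G\cap Z)^0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $L=G(v_0)^0$ with $v_0$ as in the theorem. By Lemmas \ref{lem:tilde} and \ref{lem:isotropy} the group $H_{v_0}$ is reductive, so $Lv_0=Hv_0$ is affine. It is therefore the complexification of an orbit of a maximal compact subgroup of $L$. This compact group acts faithfully by isometries on a connected manifold of dimension at most $n$, which gives (1). In case (2), $H$ is normal in $L$ by \cite[Theorem 5.12, Lemma 7.1]{Sch12}. So $G^0$ normalizes $H$ and acts on it by inner automorphisms.
\end{proof}

Twists do occur at stable vectors. Let $R_n$ be the $\SL_2$-module of binary forms of degree $n$.

\begin{example}
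Let $\SL_2\times\SL_2$ act on $\End(\C^2)\oplus R_3$ by $(a,b)(x,f)=(axb\inv,bf)$. Let $v=(1,f)$, where $f$ has distinct roots. In the notation of \ref{subs:HM}, both $\mu_i(\lambda)$ are at most zero. The second is negative if $\lambda$ has a nontrivial second component, and otherwise the first is negative. So $v$ is stable. Its orbit $\SL_2\times\SL_2f$ is preserved by three commuting copies of $\SL_2$.
\end{example}

\section{General vectors}

We now prove a converse to Theorem \ref{thm:main} on a dense open subset of $V$.

\begin{proposition}\label{prop:general}
Let $\Gamma\subset\GL(V)$ be connected and reductive. There is a dense open subset $\Omega\subset V$ with the following property. If $v\in\Omega$ and $\Gamma_v$ is reductive, then the $\Gamma$-orbit of $\tilde v=(v,1)$ is closed in $\tilde V_1$.
\end{proposition}

\begin{proof}
Let $\lie c=\Lie\Gamma$. Given a one-parameter subgroup $\lambda$ of $\Gamma$, write $V^{\geq j}$, $\lie c^{>j}$, etc.\ for the sums of the corresponding weight spaces. The subspaces $V^{\geq0}$ fall into finitely many $\Gamma$-orbits. Let $\Omega$ be a dense open set containing no critical value of any of the maps $\Gamma\times V^{\geq0}\to V$. Then $\lie cv+V^{\geq0}=V$ whenever $v\in\Omega\cap V^{\geq0}$.

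Let $v\in\Omega$ have reductive stabilizer, and suppose that $\lim_{t\to0}\lambda(t)\tilde v$ exists. By (HM) it suffices to show that the limit lies in $\Gamma\tilde v$. We have $v\in V^{\geq0}$, and the sum $\delta$ of the weights of $\lambda$ on $V$ is at most zero.

Let $j\geq1$. The trace form is nondegenerate on $\lie c$ and on $\lie c_v$, and $\lie c^{\geq j}$ is the orthogonal complement of $\lie c^{>-j}$ in $\lie c$. Hence
$$
\dim(\lie c_v\cap\lie c^{\geq j})\leq\dim\lie c_v/(\lie c_v\cap\lie c^{>-j}).
$$
The map $\xi\mapsto\xi v$ induces a surjection of $\lie c/(\lie c^{>-j}+\lie c_v)$ onto $V/V^{>-j}$. Therefore
\begin{align*}
\dim V^{\leq-j}&\leq\dim\lie c^{\geq j}-\dim\lie c_v/(\lie c_v\cap\lie c^{>-j})\\
&\leq\dim\lie c^{\geq j}-\dim(\lie c_v\cap\lie c^{\geq j})=\dim\lie c^{\geq j}v\leq\dim V^{\geq j}.
\end{align*}
But $\delta=\sum_{j\geq1}(\dim V^{\geq j}-\dim V^{\leq-j})$. So $\delta=0$ and all the inequalities are equalities. In particular, $\lie c^{\geq1}v=V^{\geq1}$. The orbit of $v$ under the unipotent group $\exp\lie c^{\geq1}$ is thus open and closed in $v+V^{\geq1}$, so it contains $\lim\lambda(t)v$. As $\det$ is trivial on this group and on $\lambda$, we get $\lim\lambda(t)\tilde v\in\Gamma\tilde v$.
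\end{proof}

\begin{theorem}\label{thm:general}
There is a dense open subset $\Omega\subset V$ such that the following hold for all cyclic $v\in\Omega$.
\begin{enumerate}
\item Suppose that $H_v$ is reductive. Then $G$ is reductive if and only if $H_{[v]}$ is reductive, if and only if $v$ is polystable.
\item Suppose that $H_v$ is finite. Then $v$ is stable if and only if $H'_{[v]}$ is finite. It is characteristic if and only if $H'_{[v]}$ is finite and $H$ has no twist at $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the set $\Omega$ of Proposition \ref{prop:general} for $\Gamma=HZ$. If $G$ is reductive, then so is the centralizer $G\cap Z\simeq H_{[v]}/H_v$ of $H$ in $G$, hence so is $H_{[v]}$. If $H_{[v]}$ is reductive, then so is $(HZ)_v$ by Lemma \ref{lem:isotropy}, and $v$ is polystable by Proposition \ref{prop:general} and Lemma \ref{lem:tilde}. Theorem \ref{thm:main}(1) completes the proof of (1).

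In the same way, $v$ is stable if and only if $(HZ)_v$ is finite, that is, if and only if $H'_{[v]}$ is finite. By Lemma \ref{lem:isotropy} this holds when $v$ is characteristic and $H_v$ is finite. Now apply Theorem \ref{thm:main}(3).
\end{proof}

\section{Closed orbits}

A cyclic vector with closed orbit need not be semistable. Nevertheless, a form of Theorem \ref{thm:main}(2) holds on the graded space of a flag which can be read off from the invariants of $v$.

\subsection{}
Let $n=\dim V$. A \emph{weighted flag\/} is a family of subspaces $V^{\geq a}$, $a\in\R$, of the form $V^{\geq a}=\operatorname{span}\{e_j\mid a_j\geq a\}$. Here $e_1,\dots,e_n$ is a basis, said to be \emph{adapted}, and the real numbers $a_j$ are the \emph{weights}. Any two weighted flags have a common adapted basis. An adapted basis gives a splitting $V=\bigoplus V^a$ and operators $z(t)$, $t>0$, acting on $V^a$ by $t^a$. If the flag is $H$-stable, we choose the $V^a$ to be $H$-stable, so that $z(t)\in Z$, and we use them to identify $\gr V$ with $V$. We call an $H$-stable flag \emph{admissible\/} if $\pi(z(t)v)$ converges in $\quot VH$ as $t\to0$.

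\begin{theorem}\label{thm:flag}
Suppose that the closed orbit in $\overline{Hv}$ spans $V$.
\begin{enumerate}
\item Exactly one admissible flag minimizes $\Phi:=\sum_j\exp(a_j)$, and this flag is $G$-stable.
\item There are a cyclic vector $v_0$ with closed orbit and a reductive group $L$ with $H\subset L\subset G(v_0)$ such that $L$ contains the image of $G$ in $\GL(\gr V)$.
\item If $H$ is semisimple, then all the weights of the flag are zero if and only if $v$ is semistable.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:moments}(1) we may take $k$ in \ref{subs:m} so large that for each nonzero $\ell\in V^*$ there is an $f$ of degree less than $k$ with $I_v(\ell f)\neq0$. For a basis with coordinates $x_1,\dots,x_n$, let
$$
\Sigma=\{\alpha\in\N^n\mid|\alpha|\leq k,\ I_v(x^\alpha)\neq0\}.
$$
Only finitely many sets $\Sigma$ occur, and for each $j$ some $\alpha\in\Sigma$ has $\alpha_j>0$.

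Call an arbitrary weighted flag \emph{good\/} if $z(t)m(v)$ converges as $t\to0$. This means that $m(v)$ lies in the nonnegative part of the induced filtration of $\M$, so it does not depend on the adapted basis. In any adapted basis it says that $\langle a,\alpha\rangle\geq0$ for all $\alpha\in\Sigma$. By \ref{subs:m}, an $H$-stable flag is good if and only if it is admissible.

If the weights of a good flag are at most $c\geq0$, then they are at least $-kc$. Hence $\Phi$ is proper on each of the finitely many cones $\{a\mid\langle a,\Sigma\rangle\geq0\}$, and it has a minimum on the set of good flags. Two minimizing flags have a common adapted basis, so they coincide by strict convexity. Since $G$ fixes $m(v)$, it preserves the minimizing flag. In particular this flag is $H$-stable, and we have (1).

From now on $a$ and $z(t)$ refer to the minimizing flag. Let $\Gamma=\prod\GL(V^{a})$, and choose $v'$ with $\pi(v')=\lim\pi(z(t)v)$. Then $I_{v'}=\lim z(t)I_v$. The image of $g\in G$ in $\Gamma$ is $\lim z(t)gz(t)\inv$, so it fixes $I_{v'}$. So do the operators $z(t)$.

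Consider any basis with $e_j\in V^{a_j}$. The nonzero coordinates of $m(v')$ are indexed by $\Sigma_0=\{\alpha\in\Sigma\mid\langle a,\alpha\rangle=0\}$. If $b\in\R^n$ is nonnegative on $\Sigma_0$, then $a+\epsilon b$ is good for small $\epsilon>0$. Minimality gives $\sum_j\exp(a_j)b_j\geq0$. By Farkas' lemma, $(\exp a_j)_j$ lies in the convex cone spanned by $\Sigma_0$.

The vectors $\theta\in\R^n$ which lie in all these cones, and satisfy $\theta_i=\theta_j$ whenever $a_i=a_j$, form a rational polyhedral cone. It contains $(\exp a_j)_j$, so it contains a vector $\theta$ with positive integer entries. We regard $\theta$ as a character of $\Gamma$. By construction, $\langle\theta,\lambda\rangle\geq0$ for every one-parameter subgroup $\lambda$ of $\Gamma$ such that $\lim\lambda(t)m(v')$ exists. Let $\Gamma$ act on $\C$ by $\theta\inv$. By (HM), the orbit closure of $(m(v'),1)\in\M\oplus\C$ does not meet $\M\times\{0\}$, so an invariant separates the two sets. After replacing $\theta$ by a positive multiple we obtain a polynomial $F$ on $\M$ with
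$$
F(m(v'))\neq0,\qquad F(\gamma x)=\theta(\gamma)F(x)\quad\text{for }\gamma\in\Gamma.
$$
In particular, $\theta$ is trivial on the stabilizer of $I_{v'}$, which contains $H$.

Apply Theorem \ref{thm:matsushima} to $\Gamma$ and $w=(v',1)\in V\oplus\C$, where $\Gamma$ acts on $\C$ by $\theta\inv$. The group $\Gamma(w)$ contains the image of $G$ and the $z(t)$. We get a point $w_0=(v_0,c)$ with closed $H$-orbit $Hv_0\times\{c\}$ and a reductive group $L=\Gamma(w_0)\supset\Gamma(w)$ which preserves $Hv_0$. The function $(x,t)\mapsto tF(m(x))$ is $HC$-invariant, so $F(m(v_0))\neq0$.

The span of $Hv_0$ is stable under the $z(t)$, hence graded. If it were proper, then scaling a graded complement would fix $m(v_0)$, while $\theta$ is nontrivial on these scalings. This contradicts $F(m(v_0))\neq0$. So $v_0$ is cyclic, and we have (2).

If the weights are all zero, then $m(v')=m(v)$ and $\theta$ is a positive power of $\det$. The function $tF(m(x))$ and Lemma \ref{lem:tilde}(1) show that $v$ is semistable. Conversely, let $H$ be semisimple and $v$ semistable. There is a homogeneous $H$-invariant $f$ of degree $r>0$ with $f(p(v))\neq0$. For any $H$-stable flag we have $f(p(z(t)v))=t^{r\sum a_j}f(p(v))$. So an admissible flag has $\sum a_j\geq0$ and $\Phi\geq n$, and the flag with zero weights is the minimizer.
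\end{proof}

\section{The unipotent radical}

In this section $v$ is any cyclic vector. Let $G_u$ be the unipotent radical of $G$.

\begin{definition}
Let $U$ be a maximal unipotent subgroup of $H$. A \emph{shear along $U$\/} is an element of
$$
\lie s(U):=\{A\in\End(V)\mid h\inv Ah\,v\in\lie uv\text{ for all }h\in H\}.
$$
\end{definition}

These are linear conditions on $A$. Explicitly, for an irreducible $H$-module $W$, evaluation at $v$ identifies $\Hom_H(W,\lie s(U))$ with
$$
(W^*\otimes\lie uv)\ \cap\ \sum_i\Hom_H(V_i,W^*\otimes V)\,E_i.
$$

\begin{proposition}\label{prop:shears}
Each $\lie s(U)$ is the Lie algebra of a unipotent subgroup of $G$ normalized by $H$. For some $U$ we have $\lie g_u\subset\lie s(U)$.
\end{proposition}

\begin{proof}
The sets $hUv$, $h\in H$, are orbits of unipotent groups, hence smooth and closed in $V$. Let $S$ be the identity component of the subgroup of $\GL(V)$ preserving each of them. Then $S\subset G$ and $H$ normalizes $S$. The tangent space of $hUv$ at $huv$ is $hu\,\lie uv$, so $\Lie S=\lie s(U)$.

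Let $R$ be the intersection of $S$ with a Levi factor of $SH$ containing $H$. It is a Levi factor of $S$ normalized by $H$. The $R$-orbits in $Hv$ are permuted transitively by $H$, so they are closed in $Hv$. Thus $Rv$ is closed in $Uv$, hence affine. It is therefore homotopy equivalent to a closed manifold of real dimension $\dim_\C Rv$. On the other hand, the unipotent group $\{u\in U\mid uv\in Rv\}$ acts transitively on $Rv$, so $Rv$ is an affine space. Hence $Rv$ is a point. Then $R$ fixes $Hv$ pointwise and is trivial. So $S$ is unipotent.

Let $M$ be the identity component of $\{h\in H\mid hv\in G_uv\}$. It acts transitively on $G_uv$. Set $B=MG_u$. Then $B=B_vG_u$, so $B_v$ contains a Levi subgroup of $B$. A Levi subgroup of $M$ is also one of $B$, so by conjugacy it fixes a point $x\in G_uv$. Thus $G_uv=Mx=M_ux$, where $M_u$ is the unipotent radical of $M$. It follows that $G_uv=M_uv$. If $U\supset M_u$, then $\lie g_uv\subset\lie uv$. As $\lie g_u$ is $H$-stable, we get $\lie g_u\subset\lie s(U)$.
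\end{proof}

\begin{theorem}\label{thm:all}
Let $v$ be cyclic. Let $H=H_0\subset H_1\subset\dots\subset H_r=L$ be any chain of elementary enlargements at $v$ which cannot be continued. Then $L$ is a Levi factor of $G^0$. Among the spaces $\lie s(U)$ formed with respect to $L$ there is one containing all the others, and it equals $\lie g_u$. If $v$ is polystable, then $G^0=L$.

In particular, $v$ is characteristic if and only if $H$ has no elementary enlargement at $v$ and no nonzero shear.
\end{theorem}

\begin{proof}
The group $L$ lies in a Levi factor of $G^0$, and it equals this factor by Proposition \ref{prop:elementary} applied to $L$. If $S\subset G^0$ is unipotent and normalized by $L$, then $SG_u$ is a normal unipotent subgroup of $G^0=LG_u$, so $S\subset G_u$. Now use Proposition \ref{prop:shears} for $L$, and Theorem \ref{thm:main}(1).
\end{proof}

The bound of Corollary \ref{cor:bound} fails off the semistable locus, even for closed orbits with trivial stabilizer.

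\begin{example}\label{ex:unbounded}
Let $H$ be any connected reductive group which is not a torus. Let $0\neq\xi\in\lie u$ and let $D$ be the corresponding left invariant derivation of $\C[H]$. It is locally nilpotent, with infinite-dimensional kernel. Choose finite-dimensional subspaces $\E_0\subset\C[H]$ and $F\subset\ker D$ which are stable under left translation, with $\E_0$ generating $\C[H]$. Then $\E=\sum_{j\geq0}F^jD^j\E_0$ is finite-dimensional.

Let $V=\E^*$ and let $v$ be evaluation at the identity. Then $v$ is cyclic and $Hv\simeq H$ is closed. For $f\in F$ the operator $fD$ preserves $\E$, and its transpose $A_f$ satisfies $h\inv A_fhv=f(h)\xi v$. So $F$ embeds in $\lie s(U)$, and $\dim G\geq\dim F$ can be arbitrarily large.
\end{example}

Triangular maps of the same kind also settle a related question. Suppose that $H$ is semisimple, that $V^H=0$, that the principal isotropy groups are trivial and that the nonprincipal orbits fill a set of codimension two. It is conjectured in \cite[\S4]{Sch08} that the subgroup of $\GL(V)$ preserving the ideal $J$ generated by the homogeneous invariants of positive degree is then reductive. This is false.

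\begin{example}
Let $H=\SL(W)$ where $\dim W=n\geq3$, and let $V=W\oplus(n+1)W^*$ with points $(w,\xi_0,\dots,\xi_n)$. The ideal $J$ is generated by the $\xi_i(w)$ and the determinants of $n$ of the $\xi_i$. The principal orbits are those on which the $\xi_i$ span $W^*$, so the hypotheses hold.

For $\beta\in\bigwedge^2W^*$, replace $\xi_0$ by $\xi_0+\iota_w\beta$. This fixes each $\xi_i(w)$. If $\eta$ is a product of $n-1$ of the other $\xi_i$, it changes $\xi_0\wedge\eta$ by $-\beta\wedge\iota_w\eta\in J$. So these maps preserve $J$. Any linear map preserving $J$ preserves the span of the $\xi_i(w)$, hence the component $(n+1)W^*$ of largest dimension of their zero set. The only $H$-stable complement of this subspace is $W$, which our maps do not preserve. So the stabilizer of $J$ is not reductive.
\end{example}

\section{Representations of SL$_2$}

Let $H$ be the image of $\SL_2$ acting on $V=\bigoplus_{n\geq1}m_nR_n$, and let $v$ be cyclic. The Wronskian $\Wr(E_n)$ of a basis of $E_n\subset R_n$ is a nonzero binary form of degree $m_n(n+1-m_n)$. Set
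$$
F_v=\prod_n\Wr(E_n)^{n+1}.
$$
The analysis in \cite[\S7]{Sch12} gives $G$ through a system of equations in the coefficients of $v$. For semistable vectors it can be replaced by a look at the roots of $F_v$.

\begin{corollary}
If no root of $F_v$ has multiplicity greater than $\frac12\deg F_v$, then $G^0$ normalizes $H$. If $\deg F_v>0$ and every root has multiplicity less than $\frac12\deg F_v$, then $v$ is characteristic.
\end{corollary}

\begin{proof}
Let $b_1<\dots<b_m$ be the orders of vanishing of the elements of $E_n$ at a point of $\mathbb P^1$, where $m=m_n$. For the corresponding one-parameter subgroup $\lambda$ we have $\mu_n(\lambda)=\sum_j(2b_j-n)$. The Wronskian vanishes there to order $e=\sum_j(b_j-j+1)$, so $\mu_n(\lambda)=2e-\deg\Wr(E_n)$. By \ref{subs:HM}, the two hypotheses say that $v$ is semistable and stable, respectively. Apply Corollaries \ref{cor:bound} and \ref{cor:simple}.
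\end{proof}

Our last example, a variant of \cite[Example 7.8]{Sch12}, shows that Theorem \ref{thm:main} depends on the choice of the anticanonical polarization.

\begin{example}\label{ex:polarization}
Let $V=R_1\oplus R_2\oplus R_3\oplus R_4$ and $v=(y,\,x^2+xy,\,x^3,\,x^4)$. The orbit of $v$ is closed. The point $[v]$ is stable for the polarization of multidegree $(8,8,1,1)$, since every root of $x^{15}y^8(x+y)^8$ has multiplicity less than $31/2$.

For $j=1,2$ there is an equivariant map $R_2\otimes R_{j+2}\to R_j$ sending $f\otimes x^{j+2}$ to $c(f)x^j$, where $c(f)$ is the coefficient of $y^2$ in $f$. Together these give an equivariant map $f\mapsto A_f\in\End(V)$ with $A_fv=c(f)\,x\,\partial v/\partial y$. So the $A_f$ are shears, and $v$ is not characteristic. This agrees with Theorem \ref{thm:main}, because $F_v=x^{35}y^2(x+y)^3$ and $v$ is not semistable.
\end{example}

\end{document}
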